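\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\im}{Im}

\title{Strong polarization for all exponents\\ and dihedral systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

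\begin{abstract}
We extend the strong polarization inequality of Mart\'inez and Ortega-Moreno
from the exponent $2$ to every exponent $p\ge2$, with the optimal constant for
every number of vectors and in every dimension. A single point of the sphere
serves for all exponents, including the endpoint $p=\infty$, which is the zone
theorem for equal widths. For $p=2$ all finite Coxeter systems are extremal.
We show that for $p>2$ the dihedral system is the only extremizer.
\end{abstract}

\section{Introduction}

Let $n,d\ge2$. For unit vectors $v_1,\dots,v_n\in\Sp^{d-1}$ and $p>0$, write
\[
U_p(x)=\sum_{j=1}^n\frac1{|\ip{v_j}{x}|^p}\in(0,\infty].
\]
This paper is devoted to the following question.

\begin{problem}[Strong polarization with exponent $p$]
How large can $\min_{x\in\Sp^{d-1}}U_p(x)$ be, and for which configurations is
it largest?
\end{problem}

For $p=2$, Ball and Frenkel conjectured that the answer is $n^2$. This was
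proved by Mart\'inez and Ortega-Moreno \cite{MOM}, who went on to show that
equality holds exactly for finite reflection systems \cite{MOM2}. For $0<p<2$,
H\"older's inequality then gives the bound $n^{1+p/2}$, which is attained by
orthonormal sets. Thus, if the dimension is unrestricted, the range left open
is $p>2$.

In that range orthonormal sets are far from optimal. Call $v_1,\dots,v_n$ a
\emph{dihedral system} if they span $n$ equally spaced lines in a plane. For
such a system the minimum of $U_p$ is
\[
D_p(n)=\sum_{k=1}^n\frac1{\sin^p\vartheta_k},\qquad
\vartheta_k=\frac{(2k-1)\pi}{2n}.
\]
For example, $D_2(n)=n^2$ and $D_4(n)=(n^4+2n^2)/3$, and
$D_p(n)\sim2(2^p-1)\zeta(p)(n/\pi)^p$ as $n\to\infty$ for every $p>1$.

\subsection*{Polarization and zones}

The planar problem is well understood. It was solved for $p=2$ by Ambrus, Ball
and Erd\'elyi \cite{Ambrus,ABE}, and for all $p>0$ by Hardin, Kendall and Saff
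\cite{HKS}. Erd\'elyi and Saff \cite{ES} gave an independent proof for $p=4$.
In the plane the answer is always $D_p(n)$.

In higher dimensions two exponents stand out. For $p=2$, the argument of
\cite{MOM} averages $U_2$ over the local extrema of $\prod_j\ip{v_j}{x}$, with
positive weights supplied by the Euler--Jacobi vanishing theorem. A weighted
inequality was obtained by Galicer, Ortega-Moreno and Pinasco \cite{GOP}. The
underlying second moment identities were developed by Ouimet and Greaves
\cite{OG}, in their proof of the Gaussian product inequality, and in
\cite{MOM2,Ambrus2,Ambrus3}. For $p=\infty$, one asks for a unit vector $u$ with
$|\ip{v_j}{u}|\ge\sin(\pi/2n)$ for all $j$. This is the equal width case of
Fejes T\'oth's zone conjecture, proved by Jiang and Polyanskii \cite{JP}, with
further proofs by Ortega-Moreno \cite{OM} and Zhao \cite{Zhao}.

For $2<p<\infty$ these two theorems give the bounds $n^p$ and
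$n\sin^{-p}(\pi/2n)$, respectively. We are not aware of an earlier sharp bound
for any such $p$ in general dimension. Our main result provides one for all of
them.

\begin{introtheorem}\label{main}
Let $v_1,\dots,v_n\in\Sp^{d-1}$, and let $u$ be any point at which $U_2$
attains its minimum on $\Sp^{d-1}$. Then
\[
\sum_{j=1}^n\frac1{|\ip{v_j}{u}|^p}\le\sum_{k=1}^n\frac1{\sin^p\vartheta_k}
\qquad\text{for every }p\ge2.
\]
Moreover, $|\ip{v_j}{u}|\ge\sin(\pi/2n)$ for every $j$.
\end{introtheorem}

In particular, one point satisfies both the strong polarization inequality and
the conclusion of the zone theorem. We also determine the equality cases.

\begin{introtheorem}\label{extremal}
Let $2<p<\infty$. Then $\min_{\Sp^{d-1}}U_p=D_p(n)$ if and only if
$v_1,\dots,v_n$ is a dihedral system.
\end{introtheorem}

Together with \cite{MOM}, this gives the optimal dimension-free constant for
every exponent:
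\[
\max_{d\ge2}\ \max_{v_1,\dots,v_n\in\Sp^{d-1}}\ \min_{x\in\Sp^{d-1}}U_p(x)=
\begin{cases}
n^{1+p/2},&0<p\le2,\\
D_p(n),&p\ge2.
\end{cases}
\]
Both theorems rest on a finer description of the minimizer. Recall that a
nonnegative sequence is \emph{weakly majorized} by another if, for every $k$,
the sum of its $k$ largest terms does not exceed the corresponding sum for the
other.

\begin{introtheorem}\label{profile}
With $u$ as in Theorem~\ref{main}, put $b_j=\ip{v_j}{u}^{-2}$ and
$b_k^*=\sin^{-2}\vartheta_k$.
\begin{enumerate}
\item[(a)] For every $\lambda>0$,
$\displaystyle\ \sum_{j=1}^n\frac{b_j^2}{1+\lambda b_j}
\le\sum_{k=1}^n\frac{(b_k^*)^2}{1+\lambda b_k^*}$.
\item[(b)] The sequence $(b_j-1)^2$ is weakly majorized by the sequence
$(b_k^*-1)^2$.
\end{enumerate}
\end{introtheorem}

Part (a) accounts for $2<p<4$ and part (b) for $p\ge4$. One may ask whether
$(b_j)$ itself is weakly majorized by $(b_k^*)$, which would extend
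Theorem~\ref{main} to all convex increasing functions of the $b_j$. We do not
prove this.

The proof uses the averaging method of \cite{MOM} in a different way. We first
fix $u$, and then average over the local extrema of a family of configurations
obtained by contracting the $v_j$ towards $u$. This produces a Riccati
inequality which is an identity for dihedral systems. For large exponents we
also restrict the problem to a great circle through $u$. That idea appears in
\cite{OM,Zhao}, where it is applied at a maximizer of the product of the linear
forms.

Section~\ref{sec:extrema} computes a fourth order moment on the set of local
extrema. Section~\ref{sec:riccati} derives the Riccati inequality and
Theorem~\ref{profile}(a). Section~\ref{sec:circle} studies great circles, and
Section~\ref{sec:major} proves Theorem~\ref{profile}(b).
Theorems~\ref{main} and~\ref{extremal} are deduced in Section~\ref{sec:proofs}.
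Three calculus lemmas are deferred to the Appendix.

\section{Moments on the set of local extrema}\label{sec:extrema}

In this section $v_1,\dots,v_n\in\Sp^{d-1}$ are linearly independent, and
$\alpha_1,\dots,\alpha_n$ are positive numbers with sum $1$. Put
$a_j(x)=1/\ip{v_j}{x}$, and let $\mathscr E$ be the set of real solutions of
\begin{equation}\label{critical}
x=\sum_{j=1}^n\alpha_ja_j(x)\,v_j .
\end{equation}
Taking the inner product with $x$ shows that $\mathscr E\subset\Sp^{d-1}$.

We use the Euler--Jacobi vanishing theorem \cite[p.~671]{GH} in the following
form. If $n$ quadratic polynomials $h_1,\dots,h_n$ on $\C^n$ have exactly $2^n$
common zeros, and the Jacobian determinant $J$ vanishes at none of them, then
$\sum_{h(x)=0}g(x)/J(x)=0$ for every polynomial $g$ of degree at most $n-1$.
The next lemma and the first identity of Lemma~\ref{moments} are known
(cf.\ \cite{MOM,MOM2,OG,Ambrus2}). We include the short proofs, following
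\cite{MOM} for the lemma.

\begin{lemma}\label{measure}
There is a probability measure on $\mathscr E$, with expectation $\E$, such
that $\E\prod_{j\in S}a_j=0$ for every nonempty $S\subset\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
We work in the span of the $v_j$, identified with $\R^n$. The hyperplanes
$v_j^\perp$ cut it into $2^n$ chambers. On each of them the function
$\frac12|x|^2-\sum_j\alpha_j\log|\ip{v_j}{x}|$ is strictly convex and tends to
$+\infty$ at the boundary and at infinity. Hence \eqref{critical} has exactly
$2^n$ real solutions. Extend $\ip\cdot\cdot$ bilinearly to $\C^n$. Every complex
solution is real, because taking imaginary parts in \eqref{critical} gives
\[
|\im x|^2=-\sum_j\alpha_j\frac{\ip{v_j}{\im x}^2}{|\ip{v_j}{x}|^2}.
\]
If $w_1,\dots,w_n$ is the dual basis, \eqref{critical} is equivalent to the
vanishing of the polynomials $h_j(x)=\ip{v_j}{x}\ip{w_j}{x}-\alpha_j$. On
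$\mathscr E$ we have
\[
\nabla h_j(x)=\ip{v_j}{x}\,A(x)w_j,\qquad
A(x)=I+\sum_k\alpha_ka_k(x)^2\,v_k\otimes v_k .
\]
So $J(x)$ is a nonzero constant times $\det A(x)\prod_j\ip{v_j}{x}$. Give each
$x\in\mathscr E$ a mass proportional to $1/\det A(x)>0$, and apply the
Euler--Jacobi theorem to $g=\prod_{j\notin S}\ip{v_j}{x}$.
\end{proof}

\begin{lemma}\label{moments}
Let $e\in\Sp^{d-1}$, $e_j=\ip{e}{v_j}$ and
$\rho_{jk}=\dist(e,\Span\{v_j,v_k\})^2$. Then $\E a_j^2=1/\alpha_j$ and
\[
\E\big[\ip ex^2a_j^2\big]=\frac{1-e_j^2}{\alpha_j}+2e_j^2-1
-\frac1{\alpha_j}\sum_{k\ne j}\alpha_k\rho_{jk}.
\]
\end{lemma}

\begin{proof}
Let $G_{jk}=\ip{v_j}{v_k}$ and $a_S=\prod_{j\in S}a_j$. By \eqref{critical},
\begin{equation}\label{relation}
a_j\sum_lG_{jl}\alpha_la_l=1\qquad\text{on }\mathscr E .
\end{equation}
Taking expectations gives $\alpha_j\E a_j^2=1$.

Let $S$ have three elements. Multiplying \eqref{relation} by
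$a_{S\setminus\{j\}}$ and using Lemma~\ref{measure}, we get
$\sum_{l\in S}G_{jl}\alpha_l\E[a_la_S]=0$ for each $j\in S$. The matrix
$(G_{jl})_{j,l\in S}$ is invertible, so $\E[a_j^2a_ka_l]=0$ whenever $j,k,l$ are
distinct.

For $j\ne k$, multiply the $j$th relation \eqref{relation} by $a_ja_k$ and the
$k$th by $a_j^2$. This gives
\[
\alpha_j\E[a_j^3a_k]+G_{jk}\alpha_k\E[a_j^2a_k^2]=0,\qquad
G_{jk}\alpha_j\E[a_j^3a_k]+\alpha_k\E[a_j^2a_k^2]=\frac1{\alpha_j}.
\]
Hence $\E[a_j^2a_k^2]=1/\big(\alpha_j\alpha_k(1-G_{jk}^2)\big)$.

Now put $e'=e-e_jv_j$. On $\mathscr E$ we have
$\ip exa_j=e_j+\sum_{k\ne j}\alpha_k\ip{e'}{v_k}a_ja_k$. By the above, the terms
on the right are mutually orthogonal with respect to $\E$. Therefore
\[
\E\big[\ip ex^2a_j^2\big]
=e_j^2+\frac1{\alpha_j}\sum_{k\ne j}\alpha_k\frac{\ip{e'}{v_k}^2}{1-G_{jk}^2}.
\]
By Pythagoras' theorem the last fraction equals $1-e_j^2-\rho_{jk}$, and the
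claim follows from $\sum_{k\ne j}\alpha_k=1-\alpha_j$.
\end{proof}

\section{Proof of Theorem~\ref{profile}(a)}\label{sec:riccati}

From now on the unit vectors $v_j$ are arbitrary, and $N>0$ is defined by
\[
N^2=\min_{\Sp^{d-1}}U_2\ \ge n .
\]
For a unit vector $u$ with $U_2(u)<\infty$, set
\[
t_j=\frac{v_j}{\ip{v_j}{u}}-u\in u^\perp,\qquad
b_j=\frac1{\ip{v_j}{u}^2}=1+|t_j|^2 .
\]
For $y\ge0$ and $\eta=\tanh y$, define
\[
c_j=\frac{b_j}{1+\eta^2|t_j|^2},\qquad
\tau(y)=\eta\sum_{j=1}^nc_j
=\sum_{j=1}^n\frac{\sinh y\cosh y}{\ip{v_j}{u}^2+\sinh^2y}.
\]
We write $|s\wedge t|^2=|s|^2|t|^2-\ip st^2$.

\begin{proposition}\label{riccati}
For every $y>0$,
\[
\tau'(y)+\tau(y)^2\ge N^2+(1-\eta^2)\sum_{j<k}(c_j+c_k)
\frac{\eta^2|t_j\wedge t_k|^2}{|t_j-t_k|^2+\eta^2|t_j\wedge t_k|^2},
\]
where pairs with $t_j=t_k$ are omitted.
\end{proposition}

\begin{proof}
Suppose first that the $v_j$ are linearly independent. Let $L$ be the linear
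map which fixes $u$ and multiplies $u^\perp$ by $\eta$. Apply
Section~\ref{sec:extrema} with $e=u$ and with the vectors and weights
\[
v_j'=\frac{u+\eta t_j}{\sqrt{1+\eta^2|t_j|^2}},\qquad
\alpha_j=\frac{c_j}{c_1+\dots+c_n}.
\]
Thus $a_j(x)=1/\ip{v_j'}{x}$ and $e_j^2=1/(1+\eta^2|t_j|^2)$. The quantity
$\rho_{jk}=|u\wedge v_j'\wedge v_k'|^2/|v_j'\wedge v_k'|^2$ is the fraction in
the statement.

We have $\ip{v_j}{Lx}^{-2}=c_ja_j(x)^2$. Since $U_2$ is homogeneous of degree
$-2$, every $x\in\mathscr E$ satisfies
\[
N^2\le|Lx|^2\,U_2(Lx)=\big(\eta^2+(1-\eta^2)\ip ux^2\big)\sum_jc_ja_j(x)^2 .
\]
Take expectations using Lemma~\ref{moments}. As
$\eta^2+(1-\eta^2)(1-e_j^2)=\eta^2c_j$, we obtain
\[
N^2\le\eta^2\sum_j\frac{c_j^2}{\alpha_j}+(1-\eta^2)\sum_jc_j(2e_j^2-1)
-(1-\eta^2)\sum_j\sum_{k\ne j}c_k\rho_{jk}.
\]
The first term on the right is $\tau^2$. The second is $\tau'$, because
$d\eta/dy=1-\eta^2$ and $\frac d{d\eta}(\eta c_j)=c_j(2e_j^2-1)$. This proves
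the independent case.

In general we may assume $d\ge n$, since enlarging the ambient space does not
change $N$. Approximate the $v_j$ by linearly independent unit vectors, keeping
$u$ fixed. The sphere is compact and $U_2$ is jointly lower semicontinuous in
the point and the vectors. Hence the lower limit of the approximating minima is
at least $N^2$. The terms with $t_j=t_k$ are nonnegative and may be discarded,
and all other terms converge.
\end{proof}

The function $g(y)=\tau(y)-N\tanh Ny$ satisfies $g(0)=0$ and, by
Proposition~\ref{riccati}, $g'\ge-(\tau+N\tanh Ny)\,g$. It follows that
\begin{equation}\label{tanh}
\tau(y)\ge N\tanh Ny\qquad(y\ge0).
\end{equation}
Since $\tau(y)\to n$ as $y\to\infty$, we recover the inequality $N\le n$ of
\cite{MOM}.

For comparison, logarithmic differentiation of
$\prod_k|\sin(\vartheta_k+iy)|=2^{1-n}\cosh ny$ gives
\begin{equation}\label{dihedral}
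\sum_{k=1}^n\frac{\sinh y\cosh y}{\sin^2\vartheta_k+\sinh^2y}=n\tanh ny .
\end{equation}
Expanding at $y=0$, we find
\begin{equation}\label{dihedralsums}
\sum_kb_k^*=n^2,\qquad 3\sum_k(b_k^*-1)^2=n^4-4n^2+3n .
\end{equation}

\emph{In the rest of the paper $u$ is a minimizer of $U_2$}, so that
$\sum_jb_j=N^2$. Writing $\lambda=\sinh^2y$, inequality \eqref{tanh} becomes
\[
\sum_j\frac{\lambda b_j^2}{1+\lambda b_j}
=N^2-\frac{\tau(y)}{\sinh y\cosh y}
\le N^2\Big(1-\frac{\tanh Ny}{N\sinh y\cosh y}\Big).
\]
Both factors on the right are nonnegative and increasing in $N$, so we may
replace $N$ by $n$. By \eqref{dihedral} and \eqref{dihedralsums}, the result is
$\sum_k\lambda(b_k^*)^2/(1+\lambda b_k^*)$. This proves
Theorem~\ref{profile}(a).\qed

We shall also need Proposition~\ref{riccati} near $y=0$. Define
\[
R=N^4-N^2-3\sum_jb_j|t_j|^2,\qquad T=\max_j|t_j|^2 .
\]

\begin{lemma}\label{remainder}
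We have $R\ge0$. If $T>0$, then
$\displaystyle R\ge\frac{1+T}{2T}\sum_{j<k}|t_j\wedge t_k|^2$.
\end{lemma}

\begin{proof}
From $\tau=N^2\eta-\eta^3\sum_jb_j|t_j|^2+O(\eta^5)$ we get
$\tau'+\tau^2-N^2=R\eta^2+O(\eta^4)$. Proposition~\ref{riccati} now gives
\[
R\ge\sum_{j<k,\ t_j\ne t_k}\frac{b_j+b_k}{|t_j-t_k|^2}\,|t_j\wedge t_k|^2 .
\]
Finally, $\dfrac{b_j+b_k}{|t_j-t_k|^2}\ge
\dfrac{2+|t_j|^2+|t_k|^2}{2(|t_j|^2+|t_k|^2)}\ge\dfrac{1+T}{2T}$.
\end{proof}

\section{Restriction to a great circle}\label{sec:circle}

Fix a unit vector $w\in u^\perp$ and put $s_j=\ip{t_j}{w}$. Define
$\theta_j\in(0,\pi)$ by $\cot\theta_j=-s_j$, and let
$\omega_j=b_j/(1+s_j^2)\ge1$. Consider
\[
W(x)=\frac1{N^2}\,U_2\Big(u\cos\frac xN+w\sin\frac xN\Big)
=\frac1{N^2}\sum_{j=1}^n\frac{\omega_j}{\sin^2(x/N-\theta_j)} .
\]
By the choice of $u$, we have $W\ge W(0)=1$ on $\R$. Let
\[
M(x)=-\frac1N\sum_j\omega_j\big(\cot(x/N-\theta_j)+\cot\theta_j\big),
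\]
so that $M'=W$ and $M(0)=0$. Define a meromorphic function $Q$ by
\begin{equation}\label{Qdef}
M'=1+M^2+QM .
\end{equation}

\begin{lemma}\label{Qlemma}
There are numbers $\kappa_\zeta\ge0$, indexed by the zeros and poles
$\zeta\ne0$ of $M$, all of which are real, such that
\begin{equation}\label{Qrep}
Q(x)=\sum_\zeta\kappa_\zeta\,\frac{x\zeta}{x-\zeta}.
\end{equation}
Their sum $\delta=\sum_\zeta\kappa_\zeta$ satisfies
\begin{equation}\label{delta}
N^4\delta=R+3\sum_jb_j\big(|t_j|^2-s_j^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The imaginary part of $M(x)$ has the sign of $\im x$, so the zeros of $M$ are
real. They are simple because $M'\ge1$ on $\R$. At a zero $\zeta$, the function
$Q=(M'-1)/M-M$ has residue $1-1/W(\zeta)\ge0$. At a pole $\zeta$ of $M$ it has
residue $\sum\omega_j-1\ge0$, where the sum runs over the $j$ with
$\zeta\in N(\theta_j+\pi\mathbb Z)$. All poles of $Q$ are simple. Since $W-1$
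vanishes to second order at $0$, the function $Q$ is regular there, with
\[
Q(0)=0,\qquad Q'(0)=\tfrac12W''(0)-1 .
\]
Moreover, $Q$ has period $N\pi$. It is bounded as $|\im x|\to\infty$, because
$M$ has nonreal limits there. By Liouville's theorem $Q$ is a constant plus a
finite combination of cotangents. Denoting its residues by $r_\zeta$, we
conclude that
\[
Q(x)=\sum_\zeta r_\zeta\Big(\frac1{x-\zeta}+\frac1\zeta\Big).
\]
This is \eqref{Qrep} with $\kappa_\zeta=r_\zeta/\zeta^2$, and it shows that
$\delta=-Q'(0)$. Expanding
$U_2(u\cos\theta+w\sin\theta)=\sum_jb_j(\cos\theta+s_j\sin\theta)^{-2}$ gives
$\frac12N^4W''(0)=N^2+3\sum_jb_js_j^2$, whence \eqref{delta}.
\end{proof}

We now make a Pr\"ufer substitution. Let $\varphi$ be the continuous increasing
function on $\R$ with $\varphi(0)=0$ and $\tan\varphi=M$. Away from the zeros
and poles of $M$, equation \eqref{Qdef} reads
\begin{equation}\label{prufer}
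\varphi'=1+Q\sin\varphi\cos\varphi .
\end{equation}
Let $0<\xi_1^+<\xi_2^+<\cdots$ and $0>-\xi_1^->-\xi_2^->\cdots$ be the distinct
poles of $M$. Then
\[
\varphi(\pm\xi_K^\pm)=\pm X_K,\qquad\text{where }X_K=(K-\tfrac12)\pi .
\]

\begin{lemma}\label{zone}
For every $j$ we have $|t_j|\le\cot(\pi/2n)$, that is,
$|\ip{v_j}{u}|\ge\sin(\pi/2n)$.
\end{lemma}

\begin{proof}
We may assume $t_j\ne0$. Take $w=-t_j/|t_j|$, so that $\cot\theta_j=|t_j|$. On
$(0,\xi_1^+)$ every term of \eqref{Qrep} is nonpositive and
$0<\varphi<\pi/2$. Hence $\varphi'\le1$ there, and $\xi_1^+\ge\pi/2$. It
follows that $n\theta_j\ge N\theta_j\ge\xi_1^+\ge\pi/2$.
\end{proof}

The next lemma bounds the poles from above, for an arbitrary $w$. Set
\[
\gamma=\int_0^{\pi/2}\frac{\sin s\cos s}{s}\,ds=0.9259\ldots,\qquad
\sigma_K=\frac{X_1^2+\dots+X_K^2}{X_K}=\frac\pi6K(2K+1),
\]
and
\[
\delta^\pm=\sum_{\pm\zeta>0}\kappa_\zeta+\frac14\sum_{\pm\zeta<0}\kappa_\zeta .
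\]
Note that $\delta^\pm\le\delta$ and $\delta^++\delta^-=\frac54\delta$.

\begin{lemma}\label{poles}
For every $K\ge1$ and both signs,
$\ (\xi_K^\pm)^{-4}\ge X_K^{-4}\,(1-4\gamma\delta^\pm\sigma_K)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\xi_K=\xi_K^+$. Put $\xi_0=X_0=0$. We first
claim that, for $i\ge1$,
\begin{equation}\label{gap}
Y-\xi_{i-1}\le X_i-X_{i-1}+\gamma\delta^+Y^2
\qquad\text{whenever }\xi_{i-1}<Y\le\xi_i .
\end{equation}
Let $z$ be the zero of $M$ in $[\xi_{i-1},\xi_i)$. We estimate separately the
parts of $(\xi_{i-1},Y)$ to the left and to the right of $z$.

The left part is empty if $i=1$. Otherwise, use on it the variables
$r=x-\xi_{i-1}$ and $\psi=\varphi-X_{i-1}\in(0,\pi/2)$. By \eqref{prufer},
$d\psi/dr=1-Q\sin\psi\cos\psi$. Only the indices $0<\zeta\le\xi_{i-1}$ give
positive terms in \eqref{Qrep}, so
\[
Q\le\frac{A_1}r,\qquad A_1=Y^2\sum_{0<\zeta\le\xi_{i-1}}\kappa_\zeta .
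\]
By Lemma~\ref{ode}, this part has length at most $\pi/2+\gamma A_1$.

On the right part use $r=Y-x$ and $\psi=X_i-\varphi\in(0,\pi/2)$. Now
$d\psi/dr=1+Q\sin\psi\cos\psi$. The negative terms of \eqref{Qrep} have
$\zeta\ge\xi_i$ or $\zeta<0$. In these two cases, respectively,
\[
\frac{x\zeta}{\zeta-x}\le\frac{xY}{Y-x}\le\frac{Y^2}r,\qquad
\frac{x\zeta}{\zeta-x}\le x\le\frac{Y^2}{4r}.
\]
Thus $Q\ge-A_2/r$ with
$A_2=Y^2\big(\sum_{\zeta\ge\xi_i}\kappa_\zeta+\frac14\sum_{\zeta<0}\kappa_\zeta\big)$,
and this part has length at most $\pi/2+\gamma A_2$. Since
$A_1+A_2\le\delta^+Y^2$, the claim \eqref{gap} follows.

The lemma is trivial if $\gamma\delta^+\sigma_K\ge1/4$. Otherwise, take any
$\varepsilon\in(0,1)$ with
$\varepsilon/(1+\varepsilon)^2>\gamma\delta^+\sigma_K$, and set
\[
B_i=X_i+\gamma\delta^+(1+\varepsilon)^2\sum_{l=1}^iX_l^2\qquad(0\le i\le K).
\]
Since $\sigma_i\le\sigma_K$, we have $B_i<(1+\varepsilon)X_i$ for $1\le i\le K$.
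We show by induction that $\xi_i\le B_i$. If $\xi_{i-1}\le B_{i-1}$ but
$\xi_i>B_i$, then $Y=\min\{\xi_i,(1+\varepsilon)X_i\}$ exceeds $B_i$, whereas
\eqref{gap} gives $Y\le B_i$. This is a contradiction.

Hence $\xi_K\le(1+\varepsilon)X_K$. By continuity, the same holds for the
$\varepsilon\in[0,1)$ with
$\varepsilon/(1+\varepsilon)^2=\gamma\delta^+\sigma_K$. It remains to note that
$1-(1+\varepsilon)^{-4}\le4\varepsilon/(1+\varepsilon)^2$, an inequality which
for $\varepsilon>0$ reduces to $\varepsilon^2\le2$.
\end{proof}

\section{Proof of Theorem~\ref{profile}(b)}\label{sec:major}

Let $\beta_1\ge\beta_2\ge\cdots$ be the numbers $(b_j-1)^2=|t_j|^4$, and let
$\beta_1^*\ge\beta_2^*\ge\cdots$ be the numbers
$(b_k^*-1)^2=\cot^4\vartheta_k$. Extend both sequences by zeros. Put
$f(\theta)=\cot^4\theta$ for $0<\theta\le\pi/2$, and $f(\theta)=0$ for
$\theta>\pi/2$. Then
\[
\beta_{2K-1}^*=\beta_{2K}^*=f_K^*:=f(X_K/n).
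\]
By the definition of $R$ we have $3\sum_j\beta_j=N^4-4N^2+3n-R$. So, by
\eqref{dihedralsums}, the difference $\Delta=\sum_j\beta_j^*-\sum_j\beta_j$
satisfies
\begin{equation}\label{Delta}
3\Delta=R+(n^2-N^2)(n^2+N^2-4)\ge0 .
\end{equation}

We must show that $\sum_{j\le k}\beta_j\le\sum_{j\le k}\beta_j^*$ for every
$k$. For $k=1,2$ this follows from Lemma~\ref{zone}, and for $k\ge n$ from
\eqref{Delta}. Assume then that $3\le k<n$, so that $N^2\ge n\ge4$. The desired
inequality is equivalent to
\begin{equation}\label{tail}
\sum_{j>k}\beta_j^*-\sum_{j>k}\beta_j\le\Delta .
\end{equation}
Since $f(\theta)\le\theta^{-4}$, Lemma~\ref{numbers} gives
$\sum_{j>3}\beta_j^*<0.0028\,n^4$. We may therefore assume that
$\Delta<0.0028\,n^4$. By \eqref{Delta}, this implies
\begin{equation}\label{near}
R<0.0084\,n^4,\qquad n^2-N^2<0.0084\,n^2,\qquad N^4>0.98\,n^4 .
\end{equation}

\subsection{Choice of the circle}

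Let $H=\sum_jt_j\otimes t_j$. Let $\Lambda$ be its largest eigenvalue, and take
for $w\in u^\perp$ a corresponding unit eigenvector. We claim that
\begin{equation}\label{deltaR}
N^4\delta\le4.4\,R,\qquad\text{and hence, by \eqref{near},}\quad\delta<0.04 .
\end{equation}
Write $m=n(n-1)\ge\frac34n^2$. By \eqref{near},
$\tr H=N^2-n>0.988\,m$ and $R<0.015\,m^2$. In particular $T>0$.

The sum $\sum_{j<k}|t_j\wedge t_k|^2=\frac12\big((\tr H)^2-\tr H^2\big)$ is the
second elementary symmetric function of the eigenvalues of $H$. It is therefore
at least $\frac12\tr H\,(\tr H-\Lambda)$, and also at least
$\Lambda(\tr H-\Lambda)$. The first bound and Lemma~\ref{remainder} give
\[
\tr H-\Lambda\le\frac{4R}{\tr H}<0.061\,m,\qquad\text{so}\quad\Lambda>0.9\,m .
\]
The second bound, Lemma~\ref{remainder} and \eqref{delta} give
\[
N^4\delta\le R+3(1+T)(\tr H-\Lambda)\le\Big(1+\frac{6T}\Lambda\Big)R .
\]
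By Lemma~\ref{zone} and \eqref{dihedralsums},
$2T\le2\cot^2(\pi/2n)\le\sum_k(b_k^*-1)=m$. Thus $1+6T/\Lambda<4.4$, which
proves \eqref{deltaR}.

\subsection{Estimate of the tail}

Put $f_K^\pm=f(\xi_K^\pm/N)$. Each pole $\xi$ of $M$ with $|\xi|<N\pi/2$ comes
from an index $j$ with $|t_j|\ge|s_j|=\cot(|\xi|/N)$, and different such poles
come from different indices. Consequently,
\begin{equation}\label{dominate}
\text{the nonzero $f_K^\pm$ are bounded above by $\beta_j$'s with distinct
indices.}
\end{equation}
Lemmas~\ref{cot} and~\ref{poles} give
\begin{equation}\label{loss}
f_K^*-f_K^\pm\le\ell_K^\pm:=
\big(n^4-N^4+4\gamma N^4\delta^\pm\sigma_K\big)X_K^{-4}.
\end{equation}
Also, $4\gamma\delta\sigma_2<0.78$ by \eqref{deltaR}. So Lemma~\ref{poles} and
\eqref{near} show that
\[
(N/\xi_2^\pm)^4>0.22\cdot0.98\,(n/X_2)^4>(3/5)^4(n/X_2)^4=(n/X_3)^4 .
\]
Hence $f_1^\pm\ge f_2^\pm\ge f_3^*$.

Suppose that $k\ge4$, and let $s=\beta_{k+1}^*\le f_3^*$. By \eqref{dominate},
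\[
\sum_{j>k}\beta_j\ge\sum_j\min\{\beta_j,s\}-ks
\ge\sum_{K,\pm}\min\{f_K^\pm,s\}-ks,
\]
while
\[
\sum_{j>k}\beta_j^*=\sum_{K,\pm}\min\{f_K^*,s\}-ks .
\]
In both sums the terms with $K=1,2$ are equal to $s$. By \eqref{loss}, the
left-hand side of \eqref{tail} is at most $\sum_{K\ge3}(\ell_K^++\ell_K^-)$.

For $k=3$ we use this estimate with $k=4$, together with
\[
\beta_4\ge\min\{f_2^+,f_2^-\}\ge\beta_4^*-\max\{\ell_2^+,\ell_2^-\},
\]
which again follows from \eqref{dominate} and \eqref{loss}.

In all cases, by Lemma~\ref{numbers} and \eqref{deltaR}, the left-hand side of
\eqref{tail} is at most
\begin{align*}
\max\{\ell_2^+,\ell_2^-\}+\sum_{K\ge3}(\ell_K^++\ell_K^-)
&\le0.0028\,(n^4-N^4)+0.08\,\gamma N^4\delta\\
&\le0.0028\,(n^4-N^4)+0.33\,R .
\end{align*}
On the other hand, \eqref{Delta} and $n^2+N^2\ge8$ give
$\Delta\ge\frac16(n^4-N^4)+\frac13R$. This proves \eqref{tail}, and with it
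Theorem~\ref{profile}(b).\qed

\section{Proof of Theorems~\ref{main} and~\ref{extremal}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The last assertion is Lemma~\ref{zone}, and the case $p=2$ is the inequality
$N\le n$. Write $p=2q$, so that $U_p(u)=\sum_jb_j^q$.

If $1<q<2$, then for $b>0$
\begin{equation}\label{mellin}
\int_0^\infty\frac{b^2}{1+\lambda b}\,\lambda^{1-q}\,d\lambda
=b^q\int_0^\infty\frac{s^{1-q}}{1+s}\,ds,
\end{equation}
and the last integral is finite. It suffices to integrate
Theorem~\ref{profile}(a) against $\lambda^{1-q}\,d\lambda$.

If $q\ge2$, define $\Phi$ on $[0,\infty)$ by
\[
(1+s)^q=1+qs+\tbinom q2s^2+\Phi(s^2),\qquad s\ge0 .
\]
Then
\[
\Phi'(s^2)=\frac q2\Big(\frac{(1+s)^{q-1}-1}s-(q-1)\Big).
\]
This is nonnegative and nondecreasing in $s$, because $(1+s)^{q-1}$ is convex.
So $\Phi$ is convex and nondecreasing. By the Tomi\'c--Weyl theorem
\cite{MOA}, weak majorization of $(\beta_j)$ by $(\beta_j^*)$ implies
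$\sum_{j\le n}\Phi(\beta_j)\le\sum_{j\le n}\Phi(\beta_j^*)$ for every such
$\Phi$. Taking $s=b_j-1$ and $s=b_k^*-1$, we conclude that
\begin{equation}\label{deficit}
D_p(n)-U_p(u)\ge q\,(n^2-N^2)+\tbinom q2\Delta\ge0 .
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Consider first a dihedral system. Projecting a unit vector onto its plane and
normalizing does not increase $U_p$. On each arc of that plane's unit circle
between consecutive hyperplanes, $U_p$ is a convex function of the angle,
symmetric about the midpoint. Its minimum is thus the value at the midpoint,
which is $D_p(n)$.

Conversely, suppose that $\min U_p=D_p(n)$ with $p>2$. By Theorem~\ref{main},
$U_p(u)=D_p(n)$. If $p\ge4$, then \eqref{deficit} gives $\Delta=0$. If $p<4$,
then \eqref{mellin} and continuity force equality in
Theorem~\ref{profile}(a) for every $\lambda>0$. The behaviour as
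$\lambda\to0$ and as $\lambda\to\infty$ gives $\sum b_j^2=\sum(b_k^*)^2$ and
$\sum b_j=\sum b_k^*$, so again $\Delta=0$.

By \eqref{Delta}, $N=n$ and $R=0$. By Lemma~\ref{remainder}, all the $t_j$ are
multiples of one unit vector $w\in u^\perp$. Hence all the $v_j$ lie in
$\Span\{u,w\}$. For this $w$, formula \eqref{delta} gives $\delta=0$, so $Q=0$
and $M(x)=\tan x$. Comparing poles, we see that
$\{\theta_1,\dots,\theta_n\}=\{\vartheta_1,\dots,\vartheta_n\}$. The system is
therefore dihedral.
\end{proof}

\section{Appendix}

We collect here the elementary estimates used in Sections~\ref{sec:circle}
and~\ref{sec:major}.

\begin{lemma}\label{ode}
Let $A\ge0$, and let $\psi:(0,\ell)\to(0,\pi/2)$ be a $C^1$ function with
\[
\psi'(r)\ge1-\frac Ar\sin\psi(r)\cos\psi(r).
\]
Then $\ell\le\pi/2+\gamma A$.
\end{lemma}

\begin{proof}
Let $S(\psi)=\int_0^\psi s^{-1}\sin s\cos s\,ds$. On $(0,\pi/2)$ the derivative
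$S'$ is positive and decreasing, so $\psi S'(\psi)\le S(\psi)$. The function
$g(r)=\psi(r)+AS(\psi(r))-r$ satisfies
\[
g'\ge(1+AS')\Big(1-\frac{A\psi S'}r\Big)-1
=AS'\Big(1-\frac{\psi+A\psi S'}r\Big)\ge-\frac{AS'}r\,g .
\]
Thus $g$ is nondecreasing wherever it is negative. Since
$\liminf_{r\to0}g(r)\ge0$, it follows that $g\ge0$. Hence
$r\le\pi/2+AS(\pi/2)$ for all $r<\ell$.
\end{proof}

\begin{lemma}\label{cot}
If $0<\theta\le\theta'$, then
$0\le f(\theta)-f(\theta')\le\theta^{-4}-(\theta')^{-4}$.
\end{lemma}

\begin{proof}
For $0<\theta<\pi/2$, the Cauchy--Schwarz inequality gives
\[
\theta^2\le\Big(\int_0^\theta\frac{ds}{\sqrt{\cos s}}\Big)^2
\le\sin\theta\tan\theta .
\]
Hence $\cos^3\theta\le(\sin\theta/\theta)^6\le(\sin\theta/\theta)^5$. It
follows that $0\le-f'(\theta)=4\cos^3\theta/\sin^5\theta\le4\theta^{-5}$.
Beyond $\pi/2$ the function $f$ is constant.
\end{proof}

\begin{lemma}\label{numbers}
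We have
\[
X_2^{-4}+2\sum_{K\ge3}X_K^{-4}<0.0028,\qquad
\sigma_2X_2^{-4}+\frac54\sum_{K\ge3}\sigma_KX_K^{-4}<0.02 .
\]
\end{lemma}

\begin{proof}
With $i=2K-1$,
\[
X_K^{-4}=\frac{16}{\pi^4i^4},\qquad
\sigma_KX_K^{-4}=\frac4{3\pi^3}\cdot\frac{(i+1)(i+2)}{i^4}.
\]
Let $\Sigma_r=(1-2^{-r})\zeta(r)-1-3^{-r}$ be the sum of $i^{-r}$ over odd
$i\ge5$. Then $\Sigma_2<0.1226$, $\Sigma_3<0.0148$ and $\Sigma_4<0.00234$. The
two quantities in the statement are
\[
\frac{16}{\pi^4}\Big(\frac1{81}+2\Sigma_4\Big)<0.002797,\qquad
\frac4{3\pi^3}\Big(\frac{20}{81}
+\frac54(\Sigma_2+3\Sigma_3+2\Sigma_4)\Big)<0.01985 .\qedhere
\]
\end{proof}

\end{document}
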